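\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Qpnr}{\widehat{\mathbf{Q}}_p^{\mathrm{nr}}}
\newcommand{\bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\be}{\mathbf{B}_{\mathrm{e}}}
\newcommand{\beE}{\mathbf{B}_{\mathrm{e},E}}
\newcommand{\beF}{\mathbf{B}_{\mathrm{e},F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\renewcommand{\phi}{\varphi}
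\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Potentially trianguline representations without slopes]{Two-dimensional potentially trianguline representations without slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Chenevier classified the potentially trianguline representations of $\Gal(\Qpbar/\Qp)$ of dimension $2$. We give a short proof of their theorem, which uses neither $(\phi,\Gamma)$-modules, nor slope filtrations, nor Sen theory. They also showed, by a dimension count in deformation spaces, that some representations of dimension $2$ are not potentially trianguline. We replace this count with a congruence modulo $p^8$, and obtain explicit examples for every $p$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Trianguline representations first appeared in Colmez's work \cite{Col08} on the $p$-adic Langlands correspondence, and were studied over general $p$-adic fields by Nakamura \cite{Nak09}. In \cite{BC10}, Berger and Chenevier described the $2$-dimensional representations of $G=\Gal(\Qpbar/\Qp)$ that become trianguline on an open subgroup, and proved that not all of them do. This note contains simpler proofs of these two theorems.

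We use the same definitions as \cite{BC10}. Let $E$ be a finite extension of $\Qp$ and let $\be=\bcris^{\phi=1}$. An $E$-linear $B$-pair for an open subgroup $H$ of $G$ consists of a finite free $E\otimes_{\Qp}\be$-module $W_e$ with a semilinear action of $H$, and an $H$-stable $E\otimes_{\Qp}\bdr^+$-lattice in $\bdr\otimes_{\be}W_e$ (see \cite{Ber08,Nak09}). An $E$-linear representation $V$ of $H$ is \emph{split trianguline} if the $B$-pair $(\be\otimes_{\Qp}V,\ \bdr^+\otimes_{\Qp}V)$ is a successive extension of $B$-pairs of rank $1$. A representation $V$ of $G$ is \emph{potentially trianguline} if, for some finite extension $F$ of $E$, the restriction of $V_F=F\otimes_E V$ to some open subgroup is split trianguline. The main theorem of \cite{BC10} (their th\'eor\`eme A) reads as follows.

\begin{theoA}
Let $V$ be a potentially trianguline $E$-linear representation of $G$ of dimension $2$. At least one of the following holds:
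\begin{enumerate}
\item $V$ is split trianguline;
\item $V$ is a sum of two characters, or is induced from a character of a subgroup of index $2$;
\item $V$ is the twist of a de Rham representation by a character.
\end{enumerate}
\end{theoA}

In (1) the coefficient field is $E$ itself. In (2) and (3) the characters may take their values in a finite extension of $E$, as they do in the proof given in \cite{BC10}. The statement would be false otherwise (remark \ref{scalars}).

The first step of our proof is that of Berger and Chenevier: a triangulation which does not descend has a conjugate different from itself. They go on to compare the slopes and the weights of the two triangulations. This requires the equivalence between $B$-pairs and $(\phi,\Gamma)$-modules, Kedlaya's slope filtration theorem, Sen theory and Fontaine's classification of $\bdr$-representations. We look instead at the projector defined by the two triangulations. It has entries in $F\otimes_{\Qp}\be$, so either it is constant or it has a pole at $t=0$. If it is constant, it splits $V_F$ on an open subgroup. If it has a pole, then its kernel and its image coincide modulo $t$. A $2\times 2$ determinant then gives the character by which to twist, and Tate's theorem $H^1(H,\Cp(n))=0$ for $n\geq 1$ gives the de Rham periods. What we quote about period rings is listed at the start of \S\ref{lines}. The three lemmas of that section are known, and we include their proofs. The closest work we know besides \cite{BC10} is that of Berger and Di Matteo \cite{BDM21} on tensor products, which also exploits endomorphisms of $W_e$, in combination with slopes.

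The second result of \cite{BC10} (their th\'eor\`eme B) is the existence of representations of dimension $2$ that are not potentially trianguline. Its proof relies on Colmez's families, on Kisin's results on potentially semistable deformation rings, and on a study of thin subsets of rigid spaces, and the authors ask for an explicit example. Fix a surjective homomorphism $\ell:G\to\Zp$ that factors through the cyclotomic character, and a matrix $A\in\Mat_2(\Zp)$ whose characteristic polynomial is irreducible modulo $p$.

\begin{theoB}
Let $\rho:G\to\GL_2(\Zp)$ be a representation such that
\begin{equation}\label{cong}
\rho(g)\equiv 1+p^5\ell(g)A \pmod{p^8}\quad\text{for all $g\in G$}. \tag{$*$}
\end{equation}
If the image of $\rho$ contains a unipotent matrix other than $1$, then $\rho$ is not potentially trianguline. Such representations exist for every $p$.
\end{theoB}

In \S\ref{examples} we write down such a $\rho$ on generators of the maximal pro-$p$ quotient of $G$. Berger and Chenevier also refine their existence theorem to a statement about analytic families (their th\'eor\`eme C), which we do not treat here.

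\section{$B$-pairs and stable lines}
\label{lines}

All representations, characters and cochains are continuous, $\chi$ is the cyclotomic character, and $H$ always denotes an open subgroup of $G$. Recall from \cite{Fon94a} that $\bdr^+$ is a complete discrete valuation ring which contains $\Qpbar$ and has residue field $\Cp$. It has a uniformizer $t\in\bcris^\times$ with $g(t)=\chi(g)t$ and $\phi(t)=pt$. We put $\beE=E\otimes_{\Qp}\be$, with $G$ acting trivially on $E$. We use the following facts.

\begin{itemize}
\item[(F1)] We have $\be\cap\bdr^+=\Qp$. The invariants in $\bcris$ of an open subgroup of the inertia group are $\Qpnr=W(\overline{\mathbf{F}}_p)[1/p]$ (Fontaine \cite{Fon94a,Fon94b}).
\item[(F2)] The ring $\beE$ is a B\'ezout domain (\cite[prop.\ 1.1.9]{Ber08} and \cite[lemma 1.6]{Nak09}).
\item[(F3)] If $\psi:H\to\Zp^\times$ is a character under which the inertia subgroup has infinite image, then $H^0(H,\Cp(\psi))=H^1(H,\Cp(\psi))=0$ (Tate \cite[\S 3.3, theorem 2]{Tat67}).
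\end{itemize}

In a free module of rank $2$ over a B\'ezout domain, we call \emph{line} a submodule generated by a vector that is part of a basis. Dividing by the gcd of the coordinates, one sees that every nonzero vector lies in exactly one line. The first lemma is a case of \cite[cor.\ 3.2]{BDM21}.

\begin{lemm}\label{crit}
An $E$-linear representation $V$ of $H$ of dimension $2$ is split trianguline if and only if $\beE\otimes_E V$ has an $H$-stable line.
\end{lemm}

\begin{proof}
A triangulation gives a stable submodule of $\beE\otimes_E V$ which is free of rank $1$ with free quotient, hence a stable line. Conversely, let $L$ be a stable line. Intersect $\bdr^+\otimes_{\Qp}V$ with $\bdr\otimes_{\be}L$, and take its image in the quotient by $\bdr\otimes_{\be}L$. As $E\otimes_{\Qp}\bdr^+$ is a product of discrete valuation rings, we get two stable lattices. They make the $B$-pair of $V$ an extension of two $B$-pairs of rank $1$.
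\end{proof}

The next lemma is contained in \cite[lemma 1.10]{Nak09} and in \cite[prop.\ 2.6]{BDM21}.

\begin{lemm}\label{unit}
If $d\in\beE$ is nonzero and $h(d)\in d\cdot\beE$ for all $h\in H$, then $d$ is a unit.
\end{lemm}

\begin{proof}
It is enough to show that the norm $b\in\be\setminus\{0\}$ of $d$ is a unit. For $h\in H$, the quotient $h(b)/b$ lies in $\be$ and has $t$-adic valuation $0$, so it lies in $\Qp^\times$ by (F1). Choose $n\in\ZZ$ such that $b'=t^nb$ is a unit of $\bdr^+$. Then $h(b')=\psi(h)b'$ for a character $\psi:H\to\Zp^\times$. Reducing modulo $t$ and using (F3), we find that $\psi$ is trivial on an open subgroup of inertia, so that $b'\in\Qpnr$ by (F1). Now $\phi(b')=p^nb'$, while $\phi$ preserves the $p$-adic valuation of $\Qpnr$. Hence $n=0$, and $b\in\Qp^\times$ by (F1).
\end{proof}

The last lemma is a standard d\'evissage.

\begin{lemm}\label{lift}
Let $L$ be a free $\bdr^+$-module of rank $1$ with a continuous semilinear action of $H$. If $L/tL$ has a generator fixed by $H$, then so does $L$.
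\end{lemm}

\begin{proof}
For $n\geq 1$ we have $t^nL/t^{n+1}L\simeq\Cp(n)$, so the map $(L/t^{n+1}L)^H\to(L/t^nL)^H$ is onto by (F3). We lift the generator step by step and pass to the limit.
\end{proof}

\section{Potentially trianguline representations}
\label{pot}

We first prove a slightly more precise form of theorem A.

\begin{theo}\label{main}
Let $V$ be an $E$-linear representation of $G$ of dimension $2$ which is potentially trianguline but not split trianguline. There is a finite extension $F$ of $E$ for which at least one of the following holds:
\begin{itemize}
\item[(a)] the restriction of $V_F$ to some open subgroup is a sum of two characters;
\item[(b)] there is a character $\eta:G\to F^\times$ such that $V_F\otimes\eta^{-1}$ is de Rham, with two distinct Hodge--Tate weights.
\end{itemize}
\end{theo}

\begin{proof}
Let $\delta:G\to E^\times$ be the determinant of $V$. Determinants of pairs of vectors are computed in a fixed basis of $V$, so that in the modules below we have
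\begin{equation}\label{det}
\det(hv,hw)=\delta(h)\cdot h(\det(v,w)).
\end{equation}

\emph{Step 1: the projector.} By lemma \ref{crit}, there are a finite Galois extension $F/E$ and an open normal subgroup $H$ of $G$ such that $M=\beF\otimes_E V$ has an $H$-stable line $L_1$. The group $\Gal(F/E)\times G$ acts on $M$ and permutes its $H$-stable lines. Suppose that it preserves $L_1$. By Galois descent for $F$-vector spaces, $L_1$ then contains a nonzero vector of $M^{\Gal(F/E)}=\beE\otimes_E V$. So $L_1\cap(\beE\otimes_E V)$ is a $G$-stable line of $\beE\otimes_E V$, and $V$ is split trianguline by lemma \ref{crit}, contrary to our assumption.

There is therefore a second $H$-stable line $L_2\neq L_1$. Let $e_i$ be a generator of $L_i$. By \eqref{det}, lemma \ref{unit} applies to $\det(e_1,e_2)\in\beF$, which is thus a unit. Hence $M=L_1\oplus L_2$, and the projector
\[ \pi\in\End_{\beF}(M)=\be\otimes_{\Qp}\End_F(V_F) \]
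onto $L_1$ along $L_2$ commutes with $H$. If $\pi$ preserves the lattice $\bdr^+\otimes_{\Qp}V_F$, then $\pi\in\End_F(V_F)$ by (F1), and (a) holds. We assume from now on that it does not, and prove (b).

\emph{Step 2: the twist.} We have
\[ \bdr^+\otimes_{\Qp}V_F=\bigoplus_{\sigma:F\to\Qpbar}M_\sigma,\qquad M_\sigma=\bdr^+\otimes_{\sigma,F}V_F, \]
and $\pi$ acts on each $M_\sigma[1/t]$. Choose $\sigma$ such that $\pi$ does not preserve $M_\sigma$. We use $\sigma$ to view $F$ as a subfield of $\Qpbar$, and shrink $H$ so that it fixes this subfield pointwise. Then $H$ acts on $M_\sigma$. The image and the kernel of $\pi$ on $M_\sigma[1/t]$ meet $M_\sigma$ in two distinct $H$-stable lines $\bdr^+f_1$ and $\bdr^+f_2$.

As $\pi$ does not preserve $M_\sigma$, the vectors $f_1$ and $f_2$ are not a basis of $M_\sigma$. So $\det(f_1,f_2)$ has $t$-adic valuation $k\geq 1$, and the reductions of $f_1$ and $f_2$ modulo $t$, which are nonzero, are proportional. We multiply $f_2$ by a unit, and then both vectors by a common unit (every element of $\Cp$ is a square), in order to get
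\[ f_1\equiv f_2 \pmod{t},\qquad \det(f_1,f_2)\equiv t^k \pmod{t^{k+1}}. \]
For $h\in H$, write $h(f_i)=c_i(h)f_i$. By the first congruence, $c_1(h)$ and $c_2(h)$ have the same image $c(h)$ in $\Cp^\times$. By the second one and \eqref{det},
\[ c(h)^2=\chi(h)^k\delta(h). \]
Lemma \ref{sqrt} below shows that, after enlarging $F$ inside $\Qpbar$ (which does not change $M_\sigma$) and shrinking $H$ again, $c$ is the restriction to $H$ of a character $\eta:G\to F^\times$.

\emph{Step 3: the periods.} Let $U=V_F\otimes\eta^{-1}$. In $\bdr^+\otimes_{\sigma,F}U$, the vectors $f_1$ and $f_2$ are fixed by $H$ modulo $t$. By lemma \ref{lift}, the two lines $\bdr^+f_i$ have generators fixed by $H$, and these form a basis of $\bdr\otimes_{\sigma,F}U$. An element $g\in G$ carries this basis to a basis of $\bdr\otimes_{g\sigma,F}U$ fixed by $gHg^{-1}$, and every embedding of $F$ is of the form $g\sigma$. Hence $\bdr\otimes_{\Qp}U$ has a basis fixed by an open subgroup. So $U$ is potentially de Rham, and therefore de Rham by Hilbert's theorem 90. Finally, $0$ is a Hodge--Tate weight of $U$ because $f_1$ is fixed modulo $t$, and $\det U=\delta\eta^{-2}=\chi^{-k}$ on $H$, so the other weight is $-k\neq 0$.
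\end{proof}

\begin{lemm}\label{sqrt}
View $E$ as a subfield of $\Qpbar$ and let $\psi:G\to E^\times$ be a character. If $c:H\to\Cp^\times$ is a continuous map such that $c(1)=1$ and $c^2=\psi|_H$, then $c$ agrees on an open subgroup with a character $\eta$ of $G$ with values in a finite extension of $E$ (in $E$ itself if $p$ is odd).
\end{lemm}

\begin{proof}
The group $\OO_E^\times$ is the product of a finite group and a free $\Zp$-module with a basis of principal units $u_1,\dots,u_r$. Each $u_i$ is the square of a principal unit $v_i$ of a finite extension of $E$ (of $E$ if $p$ is odd). Let $\eta$ be the composite of $\psi$ with the homomorphism that kills the finite factor and sends $u_i$ to $v_i$. Then $\eta^2=\psi$ on an open subgroup. Near the identity, the continuous map $c/\eta$ thus takes its values in $\{\pm1\}$, and so it equals $1$ on an open subgroup.
\end{proof}

\begin{proof}[Proof of theorem A]
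By theorem \ref{main}, we only have to consider the case where $V_F|_H=\psi_1\oplus\psi_2$, and we may take $H$ normal in $G$. If $\psi_1\neq\psi_2$, then $G$ permutes the two $H$-stable lines of $V_F$, which gives (2). If $\psi_1=\psi_2$, then $\psi_1^2=(\det V)|_H$. By lemma \ref{sqrt}, $\psi_1$ agrees on an open subgroup with a character $\eta$ of $G$. The twist of $V$ by $\eta^{-1}$ has finite image, hence is de Rham, which gives (3).
\end{proof}

\section{Representations that are not potentially trianguline}
\label{nonpot}

\subsection{Stable lines over $\Cp$}

We use the following consequence of theorem \ref{main}.

\begin{lemm}\label{cpline}
Let $V$ be a potentially trianguline $\Qp$-linear representation of $G$ of dimension $2$. If some element of $G$ acts on $V$ by a unipotent map other than $1$, then $\Cp\otimes_{\Qp}V$ has a $G$-stable line.
\end{lemm}

\begin{proof}
If $V$ is split trianguline, then $\bdr^+\otimes_{\Qp}V$ has a $G$-stable line, which we reduce modulo $t$. Otherwise theorem \ref{main} applies. Case (a) does not occur, since no positive power of our unipotent map is diagonalizable. In case (b), $\End(V)$ is Hodge--Tate with a nonzero weight, because twisting does not change $\End_F(V_F)=F\otimes_{\Qp}\End(V)$. So there are $k\neq0$ and a nonzero $u\in\Cp\otimes_{\Qp}\End(V)$ with $g(u)=\chi(g)^ku$ for all $g\in G$. Then $g(\det u)=\chi(g)^{2k}\det u$, so $\det u=0$ by (F3), and $\ker u$ is a $G$-stable line.
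\end{proof}

The idea behind \eqref{cong} is to force the Sen weights of $\rho$ to lie outside $\Qp$. The proof below makes no use of them: it is a finite-level version of Tate's theorem \cite{Tat67} that $\log\chi$ is not a coboundary in $\Cp$. Congruences modulo $p^n$ in $\Cp$ are taken modulo $p^n\OO_{\Cp}$. We need Ax's estimate \cite{Ax70}, whose constant $p/(p-1)^2$ we round up to $2$.

\begin{itemize}
\item[(Ax)] Let $K$ be a finite extension of $\Qp$ and let $z\in\Cp$. If $g(z)\equiv z \pmod{p^n}$ for all $g\in\Gal(\Qpbar/K)$, then $z\equiv z_0\pmod{p^{n-2}}$ for some $z_0\in K$.
\end{itemize}

\begin{prop}\label{noline}
If $\rho:G\to\GL_2(\Zp)$ satisfies \eqref{cong}, then $\Cp^2$ has no line stable under the semilinear action $v\mapsto\rho(g)g(v)$ of $G$.
\end{prop}

\begin{proof}
Suppose that it has one. After exchanging the coordinates if necessary, which replaces $A$ with a conjugate, this line is spanned by $v=(z,1)$ with $z\in\OO_{\Cp}$. We have $\det(v,\rho(g)g(v))=0$, and so by \eqref{cong}
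\[ g(z)-z\equiv p^5\ell(g)\det(v,Ag(v)) \pmod{p^8}\quad\text{for all $g\in G$}. \]
In particular $g(z)\equiv z\pmod{p^5}$. By (Ax), there is $v_0=(z_0,1)\in\Zp^2$ such that $v\equiv g(v)\equiv v_0\pmod{p^3}$. Since $A$ has no eigenvector in $\mathbf{F}_p^2$, the element $a=\det(v_0,Av_0)$ is in $\Zp^\times$. Putting $s=z/(p^5a)$, we get
\[ g(s)-s\equiv\ell(g)\pmod{p^3}\quad\text{for all $g\in G$}. \]

Let $K=\Qp(\mu_{p^n})$, with $n$ large enough that $\ell\equiv0\pmod{p^3}$ on $\Gal(\Qpbar/K)$. By (Ax) again, $s\equiv s_0\pmod p$ for some $s_0\in K$. If $\gamma\in G$ is such that $\ell(\gamma)=1$, then
\[ \gamma(s_0)-s_0\in 1+p\OO_K. \]
The map $\tau=[K:\Qp]^{-1}\operatorname{Tr}_{K/\Qp}$ sends an element of $\mu_{p^n}$ to $1$, $-1/(p-1)$ or $0$, according as its order is $1$, $p$ or larger. As $\OO_K=\Zp[\mu_{p^n}]$, we have $\tau(\OO_K)\subset\Zp$. Applying $\tau$ gives $0\in1+p\Zp$, which is absurd.
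\end{proof}

\subsection{Proof of theorem B}
\label{examples}

The first assertion follows from lemma \ref{cpline} and proposition \ref{noline}. For the second, we define a homomorphism $\rho$ from the maximal pro-$p$ quotient $P$ of $G$ to the pro-$p$ group $1+p^5\Mat_2(\Zp)$.

If $p$ is odd, then $P$ is a free pro-$p$ group of rank $2$ (Shafarevich \cite{Sha47}). The map $\ell$ factors through $P^{\mathrm{ab}}\simeq\Zp^2$, so we can choose free generators $x,y$ with $\ell(y)=0$. We put
\[ \rho(x)=1+p^5\ell(x)A,\qquad \rho(y)=\begin{pmatrix}1&p^8\\0&1\end{pmatrix}. \]

If $p=2$, then $P$ has a presentation with three generators $w,y,x$ and the single relation $w^2y^4[y,x]=1$, where $\chi(w)=-1$ and $\chi(y)=1$ (Serre \cite[\S 4]{Ser63}, Labute \cite[theorem 4 and \S 5]{Lab67}). Thus $\ell(w)=\ell(y)=0$. We define $\rho(x)$ and $\rho(y)$ by the same formulas. The matrix $R=\rho(y)^4[\rho(y),\rho(x)]$ is congruent to $1$ modulo $2^{10}$. So $\rho(w)=\exp(-\frac12\log R)$ is congruent to $1$ modulo $2^9$, and the relation is satisfied.

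In both cases, the two sides of \eqref{cong} define homomorphisms $P\to\GL_2(\ZZ/p^8\ZZ)$ that agree on the generators. Hence \eqref{cong} holds, and $\rho(y)$ is the required unipotent matrix. \qed

\begin{rema}\label{scalars}
The representation $g\mapsto(1+p^5A)^{\ell(g)}$ also satisfies \eqref{cong}. It becomes a sum of two conjugate characters over the unramified quadratic extension of $\Qp$, so it is potentially trianguline. Over $\Qp$, it is neither split trianguline nor a sum of characters by proposition \ref{noline}, and it is not induced since its trace never vanishes. Nor is it a twist of a de Rham representation: the ratio of the two characters has a nonzero weight which changes sign under conjugation, and so is not an integer. This is why an extension of scalars must be allowed in (2) of theorem A.
\end{rema}

\end{document}
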